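\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\begin{abstract}
An incrementally stable control system evolving in a compact subset of $\R^n$ is approximately bisimilar to a finite transition system. For a small sampling time $\tau$, the usual lattice models have at least of the order of $\tau^{-n}$ states. We show that, for the notion of approximate bisimulation used by Pola, Girard and Tabuada, the true exponent is governed by the shape of the sets of admissible velocities. Let $k$ be the largest Minkowski asymmetry of their convex hulls, rounded up to an integer. For every precision we construct symbolic models with $O(\tau^{-k-1})$ states, of which $O(\tau^{-k})$ can be occupied at any given time. When the precision is fine enough, the second bound is optimal for every incrementally stable system. The first is always within one power of $\tau$ of the optimum, and it is optimal for underactuated control--affine systems with independent input fields. In particular, a control--affine system whose inputs range over a box or a ball needs only $O(\tau^{-2})$ states, whatever the dimensions of its state and input spaces.
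\end{abstract}

\title[Symbolic models of optimal size]{Approximately bisimilar symbolic models of optimal size for nonlinear control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A symbolic model replaces a differential equation by a finite graph, on which controllers can be computed by discrete algorithms. Approximate bisimulation \cite{GP07} makes the replacement faithful: each of the two systems can answer every transition of the other, while their outputs stay within a precision $\eps$. Pola, Girard and Tabuada \cite[Theorem 4.1]{PGT08} proved that an incrementally globally asymptotically stable ($\delta$--GAS) system, sampled with period $\tau$, is $\eps$--bisimilar to a lattice model provided that
\begin{equation}\label{old}
\beta(\eps,\tau)+\mu+\eta/2\le\eps .
\end{equation}
Here $\beta$ is the stability estimate and $\eta,\mu$ are quantization parameters. The model is finite when the state space is bounded. Condition (\ref{old}) may have no solution for small $\tau$, and it leaves open how large a model has to be. Later work bearing on these two points falls into four groups:
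\begin{itemize}
\item[(i)] \textbf{Lattice models}: incremental Lyapunov functions allow any sampling time, with a lattice whose pitch is at best of order $\tau$, hence with $\tau^{-n}$ states in dimension $n$ \cite{GPT10};
\item[(ii)] \textbf{Other sets of states}: multiscale lattices, input sequences and multirate sampling are used in \cite{CGG11,LGG13,SG18} to reduce the size;
\item[(iii)] \textbf{Weaker relations}: stability can be relaxed if the relation is one--sided \cite{ZPMT12} or the precision depends on the state \cite{CSG25};
\item[(iv)] \textbf{Lower bounds}: limits on the size of abstractions are studied in \cite{DG25}, and limits on the memory of counting automata in \cite{ABJ22,Wan24}.
\end{itemize}
These works are compared with ours in Section \ref{sec:disc}.

We keep the stability assumption and the notion of bisimulation of \cite{PGT08}, and work with compact sets of states and inputs. The relevant invariant is an integer $k\le n$ which measures how far the sets of admissible velocities are from being centrally symmetric. \emph{We show that every $\delta$--GAS system has, for every precision and every sampling time, an approximately bisimilar model with $O(\tau^{-k-1})$ states and width $O(\tau^{-k})$. The width is the number of states that can be occupied at a given time. For every such system and all small $\eps$, the least possible width is $\Theta(\tau^{-k})$. Under a condition on the drift, the least possible number of states is $\Theta(\tau^{-k-1})$.} For control--affine systems with a symmetric input set one has $k\le1$, so the exponent $n$ of lattice models is replaced by $2$. As an illustration we compute the exponent for coupled oscillators whose actuators share a limited supply.

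\section{Control systems and stability notions}
\subsection{Notations}
We write $\|\cdot\|$ for the infinity norm, $\|\cdot\|_1$ for the $1$--norm and $p\cdot v$ for the scalar product, so that $|p\cdot v|\le\|p\|_1\|v\|$. A subset of $X$ is $\eta$--dense if every point of $X$ lies within distance $\eta$ of it. Convex and affine hulls are denoted by $\conv$ and $\aff$. The symbols $O$ and $\Theta$ refer to $\tau\to0$, with the system and the precision fixed.

For a nonempty compact convex set $K\subseteq\R^n$ put
\[
h_K^+(p)=\max_{v\in K}p\cdot v,\qquad h_K^-(p)=\min_{v\in K}p\cdot v,\qquad w_K(p)=h_K^+(p)-h_K^-(p).
\]
Sums of sets are Minkowski sums. Thus $sK+tK=(s+t)K$ for $s,t\ge0$.

\begin{definition}
The \emph{asymmetry index} $k(K)$ is the least integer $k\ge0$ for which some point $c$ satisfies
\begin{equation}\label{center}
(k+1)c\in v+kK\qquad\text{for all }v\in K.
\end{equation}
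\end{definition}

Such a point lies in $K$, so it also satisfies (\ref{center}) for every larger $k$. By separation, (\ref{center}) is equivalent to
\begin{equation}\label{center2}
p\cdot c\ge h_K^-(p)+\frac{w_K(p)}{k+1}\qquad\text{for all }p\in\R^n.
\end{equation}
It can also be written $c-K\subseteq k(K-c)$. Hence $k(K)$ is the classical Minkowski asymmetry \cite{Gru63}, rounded up. It is $0$ exactly for points, and at most $1$ exactly for centrally symmetric sets. It never exceeds $d=\dim K$. Indeed, any $d+1$ sets $v_i+dK$ with $v_i\in K$ contain the point $\sum_i v_i$, so Helly's theorem applies.

\subsection{Control systems}
\begin{definition}
A \emph{control system} $\Sigma=(\R^n,U,\mathcal U,f)$ consists of:
\begin{itemize}
\item a nonempty compact input set $U\subseteq\R^m$;
\item the set $\mathcal U$ of measurable signals $\bu:[0,\infty[\,\to U$;
\item a continuous map $f:\R^n\times U\to\R^n$ which is Lipschitz in $x$ on compact sets, uniformly in $u$.
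\end{itemize}
\end{definition}

The solution of $\dot{\bx}=f(\bx,\bu)$ starting at $x$ is denoted by $\bx(t,x,\bu)$. Throughout the paper we fix a nonempty compact set $X$ which is invariant, that is, $\bx(t,x,\bu)\in X$ for all $x\in X$, $\bu\in\mathcal U$ and $t\ge0$. Let $B$ be a bound for $\|f\|$ on $X\times U$, and $\kappa$ a Lipschitz constant of $f(\cdot,u)$ on $X$ valid for all $u$. The \emph{velocity sets} and the \emph{asymmetry index} of $\Sigma$ are
\[
K(x)=\conv f(x,U),\qquad k(\Sigma)=\max_{x\in X}k(K(x)).
\]
For $x\in X$ we have $\|\bx(t,x,\bu)-x\|\le Bt$, and therefore
\begin{equation}\label{euler}
\Big\|\bx(t,x,\bu)-x-\int_0^tf(x,\bu(s))\,ds\Big\|\le\kappa Bt^2 .
\end{equation}
Every element of $tK(x)$ is the value of this integral for a piecewise constant input. So every point of $x+tK(x)$ lies within distance $\kappa Bt^2$ of $X$.

\subsection{Stability notions}
A continuous function $\beta(r,t)\ge 0$ is of class $\mathcal{KL}$ if it increases in $r$, vanishes at $r=0$, and decreases to $0$ as $t\to\infty$.

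\begin{definition}[\cite{Ang02}]
The system $\Sigma$ is $\delta$--GAS if its solutions exist for all $t\ge0$ and, for some $\beta$ of class $\mathcal{KL}$,
\begin{equation}\label{gas}
\|\bx(t,x,\bu)-\bx(t,y,\bu)\|\le\beta(\|x-y\|,t)
\end{equation}
for all $x,y\in\R^n$, $\bu\in\mathcal U$ and $t\ge0$.
\end{definition}

We use this property through an approximate Lyapunov function. The construction is standard in converse Lyapunov theory, see e.g.\ \cite{LSW96}.

\begin{lemma}\label{lyap}
If $\Sigma$ is $\delta$--GAS and $\eps>0$, there is a smooth $V:\R^n\times\R^n\to[0,\infty[$ such that, for all $x,y\in X$ and $u\in U$,
\begin{gather}
V(x,x)=0,\qquad \|x-y\|\le V(x,y)+\eps/4,\label{V1}\\
\partial_xV(x,y)\cdot f(x,u)+\partial_yV(x,y)\cdot f(y,u)\le\eps/8-V(x,y).\label{V2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\xi=(x,y)$, $F(\xi,u)=(f(x,u),f(y,u))$ and
\[
V_0(\xi)=\sup_{t\ge0,\ \bu\in\mathcal U}e^t\max\{\|\bx(t,x,\bu)-\bx(t,y,\bu)\|-\eps/8,\ 0\}.
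\]
Let $\xi$ range over a bounded set. Comparing with a trajectory in $X$ by (\ref{gas}), we see that the trajectories involved stay in a bounded set. Again by (\ref{gas}), only a bounded interval of times contributes to the supremum. Gronwall's inequality then shows that $V_0$ is finite and locally Lipschitz.

We have $V_0\ge\|x-y\|-\eps/8$, and $V_0=0$ whenever $\beta(\|x-y\|,0)\le\eps/8$. By concatenation of inputs, $e^tV_0$ is nonincreasing along the solutions of $\dot\xi=F(\xi,u)$. Hence $\nabla V_0\cdot F(\cdot,u)\le-V_0$ for all $u\in U$ wherever $V_0$ is differentiable, which is almost everywhere.

Let $V$ be the convolution of $V_0$ with a smooth probability density supported in the ball of radius $r$ about the origin. Since $\nabla V_0$ is locally bounded and $F$ is locally Lipschitz, $\nabla V\cdot F\le-V+Cr$ on $X\times X\times U$, with $C$ independent of $r\le1$. Moreover $V\to V_0$ uniformly on $X\times X$ as $r\to0$, and $V$ vanishes on the diagonal for small $r$. Any sufficiently small $r$ gives (\ref{V1}) and (\ref{V2}).
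\end{proof}

\section{Approximate bisimulation}
A \emph{transition system} $T=(Q,L,\to,\R^n,H)$ has a set of states $Q$, a set of labels $L$, a transition relation $\to\ \subseteq Q\times L\times Q$ and an output map $H:Q\to\R^n$. We write $q\to q'$ if $q\xrightarrow{l}q'$ for some $l\in L$. The sampled control system $T_\tau(\Sigma)$ has states $X$, labels $\mathcal U$, transitions $x\xrightarrow{\bu}\bx(\tau,x,\bu)$ and output $H(x)=x$.

\begin{definition}[{\cite[Definition 3.2]{PGT08}}]\label{bisim}
A relation $R\subseteq Q_1\times Q_2$ is an \emph{$\eps$--approximate bisimulation} between $T_1$ and $T_2$ if every $(q_1,q_2)\in R$ satisfies:
\begin{itemize}
\item[(i)] $\|H_1(q_1)-H_2(q_2)\|\le\eps$;
\item[(ii)] for each $q_1\to q_1'$ there is $q_2\to q_2'$ with $(q_1',q_2')\in R$;
\item[(iii)] for each $q_2\to q_2'$ there is $q_1\to q_1'$ with $(q_1',q_2')\in R$.
\end{itemize}
If also $R(Q_1)=Q_2$ and $R^{-1}(Q_2)=Q_1$, the systems are \emph{$\eps$--bisimilar} through $R$.
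\end{definition}

As in \cite{PGT08}, matching transitions need not carry the same label. Our construction depends on this freedom. We measure models in two ways.

\begin{definition}
An \emph{$\eps$--model} of $T_\tau(\Sigma)$ consists of a transition system $T$, a relation $R\subseteq X\times Q$ through which $T_\tau(\Sigma)$ and $T$ are $\eps$--bisimilar, and a set $Q^0\subseteq Q$ of initial states with $R^{-1}(Q^0)=X$. Let $Q^t$ be the set of states reached from $Q^0$ in exactly $t$ transitions. The \emph{size} of the model is $|Q|$ and its \emph{width} is $\sup_t|Q^t|$. The least size and the least width of an $\eps$--model are denoted by $N(\eps,\tau)$ and $W(\eps,\tau)$.
\end{definition}

Clearly $W\le N$. The width counts the states that must be distinguished when a clock is supplied from outside, as in one stage of dynamic programming.

\section{Approximately bisimilar symbolic models}\label{sec:upper}
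Our model keeps a coarse position fixed during a \emph{frame} of $M$ transitions. It treats the labels read during the frame as votes, and it moves when the frame ends. The votes are recorded by the algorithm of Misra and Gries \cite{MG82}, which for $k=1$ is the majority algorithm of Boyer and Moore \cite{BM91}. This algorithm discards votes in groups of $k+1$. By (\ref{center}), a single velocity can stand in for any discarded group.

Let $k=k(\Sigma)$. Given $\tau,\eta,\mu>0$ and an integer $M\ge1$, choose:
\begin{itemize}
\item a finite $\eta$--dense set $X_\eta\subseteq X$, and for each $y\in\R^n$ a nearest point $[y]\in X_\eta$;
\item a finite set $U_\mu\subseteq U$ such that every $u\in U$ has some $u'\in U_\mu$ with $\|f(x,u)-f(x,u')\|\le\mu$ for all $x\in X$;
\item for each $z\in X_\eta$, a point $c(z)$ satisfying (\ref{center}) for $K(z)$ and $k$.
\end{itemize}
A \emph{tally} is a map $a:U_\mu\to\{0,1,2,\dots\}$ with at most $k$ nonzero values. The tally $a\oplus u$ is obtained in two steps. First, $1$ is added to $a(u)$. Then, if there are $k+1$ nonzero values, $1$ is subtracted from each of them; we call this a \emph{cancellation}. Put $|a|=\sum_ua(u)$ and
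\[
D(z,a)=\sum_{u\in U_\mu}a(u)f(z,u)+(M-|a|)\,c(z).
\]
The transition system $T_{\tau,\eta,\mu,M}(\Sigma)$ is defined as follows:
\begin{itemize}
\item its states are the triples $(z,j,a)$ with $z\in X_\eta$, $0\le j<M$ and $a=0\oplus u_1\oplus\dots\oplus u_j$ for some $u_1,\dots,u_j\in U_\mu$;
\item its set of labels is $U_\mu$;
\item $(z,j,a)\xrightarrow{u}(z,j+1,a\oplus u)$ if $j<M-1$;
\item $(z,M-1,a)\xrightarrow{u}([z+\tau D(z,a\oplus u)],0,0)$;
\item $H(z,j,a)=z$.
\end{itemize}
The initial states are the triples $(z,0,0)$. The tally of a state is described by $k$ pairs, each consisting of a label and an integer in $[0,M-1]$. The component $j$ is the elapsed time modulo $M$. Therefore
\begin{equation}\label{count}
\text{width}\le|X_\eta|\,|U_\mu|^kM^k,\qquad\text{size}\le|X_\eta|\,|U_\mu|^kM^{k+1}.
\end{equation}

Although it forgets votes, the model grants every label its share of the motion.

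\begin{lemma}\label{share}
Let $a=0\oplus u_1\oplus\dots\oplus u_M$. If $u\in U_\mu$ occurs at least $i\ge0$ times among $u_1,\dots,u_M$, then
\[
D(z,a)\in i\,f(z,u)+(M-i)K(z).
\]
\end{lemma}

\begin{proof}
Let $s$ be the number of cancellations, so that $M-|a|=(k+1)s$. Each cancellation removes at most one vote for $u$, hence $i':=a(u)+s\ge i$. By (\ref{center}) we have $(k+1)c(z)\in f(z,u)+kK(z)$. Thus
\[
D(z,a)\in i'f(z,u)+(|a|-a(u)+ks)K(z)=i'f(z,u)+(M-i')K(z).
\]
The claim follows because $(i'-i)f(z,u)\in(i'-i)K(z)$.
\end{proof}

The following is our first main result.

\begin{theorem}\label{main}
Let $\Sigma$ be $\delta$--GAS and let $\eps>0$. There is $\theta>0$ such that $T_\tau(\Sigma)$ is $\eps$--bisimilar to $T_{\tau,\eta,\mu,M}(\Sigma)$ whenever
\begin{equation}\label{cond}
M\tau+\mu+\frac{\eta}{M\tau}\le\theta .
\end{equation}
Every $x\in X$ is related to the initial state $([x],0,0)$.
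\end{theorem}

Unlike (\ref{old}), condition (\ref{cond}) involves the sampling time only through the product $M\tau$. We can therefore let $\tau$ tend to zero without refining $X_\eta$ or $U_\mu$.

\begin{proof}
Take $V$ from Lemma \ref{lyap}. By smoothness and compactness there is $\Lambda\ge1$ such that, for $x,z,x',z'\in X$, both partial gradients of $V$ at $(x,z)$ have $1$--norm at most $\Lambda$, $V(x,z)\le\Lambda\|x-z\|$, and
\begin{equation}\label{taylor}
\begin{split}
V(x',z')\le{}&V(x,z)+\partial_xV(x,z)\cdot(x'-x)+\partial_yV(x,z)\cdot(z'-z)\\
&+\Lambda\max\{\|x'-x\|,\|z'-z\|\}^2.
\end{split}
\end{equation}
Set
\[
C_1=\kappa B+1,\qquad C_2=\Lambda\big(2C_1+(B+C_1)^2\big),\qquad\theta=\min\{1,\eps/(8C_2)\}.
\]
Write $\Delta=M\tau$. By (\ref{cond}) we have $\Delta\le\theta$, $\mu\le\theta$ and $\eta\le\theta\Delta$.

\emph{The relation.} A \emph{play} is a finite sequence of pairs of states which starts at a pair $(x,([x],0,0))$ and is generated as follows. At each step one of the two systems \emph{leads} with an arbitrary transition, and the other replies. The leader may change at any step. Suppose that the current frame began at $(x,(z,0,0))$, and put $p=\partial_xV(x,z)$ and $\bar p=\partial_yV(x,z)$. The replies are:
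\begin{itemize}
\item if $T_\tau(\Sigma)$ leads, the model uses a label $\bar u\in U_\mu$ minimizing $\bar p\cdot f(z,\cdot)$, the same one throughout the frame;
\item if the model leads, $T_\tau(\Sigma)$ uses a constant input minimizing $p\cdot f(x,\cdot)$ over $U$.
\end{itemize}
Let $R$ be the set of last pairs of plays. Every play can be prolonged with either leader, so conditions (ii) and (iii) of Definition \ref{bisim} hold. Every $x\in X$ is related to $([x],0,0)$. Every state $(z,j,a)$ is reached by a play which starts at $(z,(z,0,0))$ and in which the model leads. It remains to verify condition (i).

\emph{One frame.} Consider a complete frame from $(x,(z,0,0))$ to $(x',(z',0,0))$, in which $T_\tau(\Sigma)$ leads $i$ times. By (\ref{euler}),
\begin{equation}\label{dx}
p\cdot(x'-x)\le\tau\big(i\,h^+_{K(x)}(p)+(M-i)h^-_{K(x)}(p)\big)+\Lambda\kappa B\theta\Delta .
\end{equation}
The label $\bar u$ is read at least $i$ times. By Lemma \ref{share}, $z'=[z+\tau D]$ with $D\in if(z,\bar u)+(M-i)K(z)$. In particular $\tau D\in\Delta K(z)$, so the remark after (\ref{euler}) gives
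\[
\|z'-z-\tau D\|\le\kappa B\Delta^2+\eta\le C_1\theta\Delta .
\]
Since $\bar p\cdot f(z,\bar u)\le h^-_{K(z)}(\bar p)+\Lambda\mu$, we obtain
\begin{equation}\label{dz}
\bar p\cdot(z'-z)\le\tau\big(i\,h^-_{K(z)}(\bar p)+(M-i)h^+_{K(z)}(\bar p)\big)+\Lambda(1+C_1)\theta\Delta .
\end{equation}
Apply (\ref{V2}) first to an input maximizing $p\cdot f(x,\cdot)$, and then to one maximizing $\bar p\cdot f(z,\cdot)$. This shows that both
\[
h^+_{K(x)}(p)+h^-_{K(z)}(\bar p)\qquad\text{and}\qquad h^-_{K(x)}(p)+h^+_{K(z)}(\bar p)
\]
are at most $\eps/8-V(x,z)$. Both $\|x'-x\|$ and $\|z'-z\|$ are at most $(B+C_1)\Delta$. Substituting (\ref{dx}) and (\ref{dz}) in (\ref{taylor}) gives
\begin{equation}\label{decay}
\begin{split}
V(x',z')&\le V(x,z)+\Delta\big(\eps/8-V(x,z)\big)+C_2\theta\Delta\\
&\le(1-\Delta)V(x,z)+\Delta\,\eps/4 .
\end{split}
\end{equation}

\emph{Conclusion.} At the start of a play, $V\le\Lambda\eta\le C_2\theta\le\eps/4$. By (\ref{decay}) and $\Delta\le1$, we have $V(x,z)\le\eps/4$ at the start of every frame, and so $\|x-z\|\le\eps/2$ by (\ref{V1}). Until the next frame starts, the output of the model is $z$, and the control system stays within $B\Delta\le C_2\theta\le\eps/8$ of $x$. This proves condition (i).
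\end{proof}

\begin{corollary}\label{upper}
Let $\Sigma$ be $\delta$--GAS, $k=k(\Sigma)$ and $\eps>0$. There is a constant $C$ such that, for all $\tau>0$,
\[
W(\eps,\tau)\le C(1+1/\tau)^k,\qquad N(\eps,\tau)\le C(1+1/\tau)^{\min\{k+1,n\}}.
\]
\end{corollary}

\begin{proof}
Let $\tau\le\theta/3$. The choice $M=\lfloor\theta/(3\tau)\rfloor$, $\mu=\theta/3$, $\eta=\theta^2/18$ satisfies (\ref{cond}), because $\theta/6\le M\tau\le\theta/3$. Then (\ref{count}) gives the exponents $k$ and $k+1$. The choice $M=1$, $\mu=\theta/3$, $\eta=\theta\tau/3$ also satisfies (\ref{cond}). It yields a model of the familiar lattice type, with $|X_\eta|$ states, and $X_\eta$ can be taken with $O(\tau^{-n})$ points.

If $\tau>\theta/3$, write $\tau=j\tau'$ with $j$ an integer and $\theta/6\le\tau'\le\theta/3$. A transition of $T_\tau(\Sigma)$ amounts to $j$ transitions of $T_{\tau'}(\Sigma)$. Take the model for $\tau'$ and use its paths of length $j$ as transitions. This is an $\eps$--model of $T_\tau(\Sigma)$ whose size is bounded independently of $\tau$.
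\end{proof}

\section{Optimality of the symbolic models}\label{sec:lower}
We now compare the construction with all other $\eps$--models, including nondeterministic ones. This gives our second main result.

\begin{theorem}\label{optimal}
Let $\Sigma$ be $\delta$--GAS and $k=k(\Sigma)$. For every sufficiently small $\eps>0$,
\[
W(\eps,\tau)=\Theta(\tau^{-k}).
\]
In particular $N(\eps,\tau)=\Theta(\tau^{-n})$ if $k=n$. Suppose that some $x\in X$ with $k(K(x))=k$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $0\notin\aff K(x)$;
\item[(b)] $K(x)$ is symmetric about a nonzero point and is not contained in a line through the origin.
\end{itemize}
Then, for every sufficiently small $\eps>0$,
\[
N(\eps,\tau)=\Theta(\tau^{-k-1}).
\]
\end{theorem}

The lower bounds do not use stability. The states of $\Sigma$ related to a symbolic state form a set of diameter at most $2\eps$. We try to stretch this set in several directions which sum to zero, always working on those that lag behind a moving target. The model can resist only if many directions lag by almost the same amount. For a randomly shifted target, this requires many states. The directions are supplied by the following notion.

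\begin{definition}
Let $K$ be compact and convex, and let $d\ge0$ be an integer. A \emph{$d$--test} for $K$ is a nonempty family $(p_i,b_i)\in\R^n\times\R$, $i=1,\dots,r$, with $\sum_ip_i=0$ and $\sum_ib_i=0$, which has the following property. For every $I\subseteq\{1,\dots,r\}$ with $1\le|I|\le d$, there are $t>0$ and weights $\alpha_i\ge0$ with $\sum_{i\in I}\alpha_i=1$ such that
\begin{equation}\label{test}
h_K^-(p_i)+\alpha_iw_K(p_i)>t\,b_i\qquad\text{for all }i\in I.
\end{equation}
The test is \emph{synchronous} if one can always take $t=1$.
\end{definition}

\begin{proposition}\label{lower}
Let $\Sigma$ be any control system. Suppose that $K(x_0)$ has a $d$--test for some $x_0\in X$. Then there are $\eps_0,\tau_0,c_0>0$ such that $N(\eps,\tau)\ge c_0\tau^{-d}$ for all $\eps\le\eps_0$ and $\tau\le\tau_0$. If the test is synchronous, the same bound holds for $W(\eps,\tau)$.
\end{proposition}

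\begin{proof}
The case $d=0$ is trivial, so let $d\ge1$.

\emph{Constants.} Scale the test so that $\|p_i\|_1\le1$ for all $i$. Write $h_i=h^-_{K(x_0)}(p_i)$ and $w_i=w_{K(x_0)}(p_i)$. As (\ref{test}) is strict, all the numbers $\alpha_i$ and $t$ can be taken rational, with a common denominator $\ell$. So there is $\gamma>0$, and for each $I$ with $1\le|I|\le d$ there are integers $s^I\ge1$ and $n_i^I\ge0$ with $\sum_{i\in I}n_i^I=\ell$, such that
\begin{equation}\label{gain}
\ell(h_i-\gamma)+n_i^Iw_i-s^Ib_i\ge\gamma\qquad(i\in I).
\end{equation}
For a synchronous test we take $s^I=\ell$. Let $s=\max_Is^I$. Choose $A>0$ such that, for all these $I$ and all $i\in\{1,\dots,r\}$,
\begin{equation}\label{loss}
\ell(h_i-\gamma)-s^Ib_i\ge\gamma-A,\qquad h_i-\gamma-b_i\ge-A.
\end{equation}
Choose $\tau_0>0$ with $\kappa(2B\ell+2)\tau_0\le\gamma/2$, and put
\[
\rho=\frac{\gamma\tau_0}{4s},\qquad\eps_0=\min\{\tau_0,\rho/2\}.
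\]
Let $\eps\le\eps_0$, $\tau\le\tau_0$ and $J=\lceil\tau_0/\tau\rceil$, so that $\tau_0\le J\tau\le2\tau_0$.

\emph{Moves.} Consider an $\eps$--model, and fix $q_0\in Q^0$ related to $x_0$. For $q\in Q$, the set $X_q=R^{-1}(q)$ is nonempty and has diameter at most $2\eps$. Define
\[
\varphi_i(q)=\sup\{p_i\cdot(x-x_0):x\in X_q\}.
\]
Then $\varphi_i(q_0)\ge0$. Comparing each supremum with the value at one fixed point of $X_q$, and using $\sum_ip_i=0$, we get
\begin{equation}\label{cap}
\frac1r\sum_{i=1}^r\varphi_i(q)\le2\eps\le\rho .
\end{equation}
Let $q$ be reached from $q_0$ in $t<\ell J$ transitions. We claim that for each $i$ there is a transition $q\to q'$, called an \emph{$i$--move}, such that
\begin{equation}\label{move}
\begin{aligned}
\varphi_i(q')&\ge\varphi_i(q)+\tau(h_i+w_i-\gamma),\\
\varphi_j(q')&\ge\varphi_j(q)+\tau(h_j-\gamma)\qquad\text{for all }j.
\end{aligned}
\end{equation}
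By $t$ applications of condition (iii) of Definition \ref{bisim}, $X_q$ contains a point within $Bt\tau$ of $x_0$. Hence every trajectory of duration $\tau$ starting in $X_q$ stays within $B\ell J\tau+2\eps\le(2B\ell+2)\tau_0$ of $x_0$. Along it, $f(\cdot,u)$ differs from $f(x_0,u)$ by at most $\gamma/2$.

Pick $x\in X_q$ with $p_i\cdot(x-x_0)\ge\varphi_i(q)-\gamma\tau/2$, and apply a constant input maximizing $p_i\cdot f(x_0,\cdot)$. Condition (ii) provides a transition $q\to q'$, which satisfies the first line of (\ref{move}). By condition (iii) for this same transition, every $y\in X_q$ has a successor $y'\in X_{q'}$. Since $p_j\cdot(y'-y)\ge\tau(h_j-\gamma/2)$, the second line follows.

\emph{A run of the model.} Fix $\omega\in[0,\rho]^r$. For $q\in Q$ and an integer $\sigma\ge0$ define
\begin{gather*}
S_i(q,\sigma)=\varphi_i(q)-\sigma\tau b_i-\omega_i,\qquad S(q,\sigma)=\min_iS_i(q,\sigma),\\
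I(q,\sigma)=\{i:S_i(q,\sigma)\le S(q,\sigma)+A\tau\}.
\end{gather*}
Call $(q,\sigma)$ \emph{crowded} if $|I(q,\sigma)|>d$. Starting from $(q_0,0)$, perform the following rounds as long as $\sigma<J$.
\begin{itemize}
\item If $(q,\sigma)$ is not crowded, let $I=I(q,\sigma)$. For each $i\in I$ make $n_i^I$ successive $i$--moves, and then add $s^I$ to $\sigma$. This raises $S$ by at least $\gamma\tau$: use (\ref{gain}) for $i\in I$, and the first inequality in (\ref{loss}) for $i\notin I$.
\item If $(q,\sigma)$ is crowded, make one $1$--move and add $1$ to $\sigma$. By the second inequality in (\ref{loss}), this lowers $S$ by at most $A\tau$.
\end{itemize}
There are at most $J$ rounds, hence at most $\ell J$ transitions, so all these moves exist. Initially $S\ge-\rho$. By (\ref{cap}) and $\sum_ib_i=0$, we always have $S\le\rho$. If $E$ rounds are crowded, at least $(J-E)/s$ rounds are not. Therefore
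\[
\tau\Big(\gamma\,\frac{J-E}{s}-AE\Big)\le2\rho\le\frac{\gamma J\tau}{2s},
\]
which gives $E\ge\delta J$ with $\delta=\gamma/(2\gamma+2As)$. Different rounds start with different values of $\sigma$. So for every $\omega$ there are at least $\delta J$ crowded pairs $(q,\sigma)$ with $0\le\sigma<J$.

\emph{Averaging.} Let $\omega$ be uniformly distributed in $[0,\rho]^r$. If a fixed pair $(q,\sigma)$ is crowded, some $d+1$ of the numbers $S_i(q,\sigma)$ lie within $A\tau$ of each other. Given these indices and one of the corresponding $\omega_i$, each of the other $d$ is confined to an interval of length $2A\tau$. So the pair is crowded with probability at most $2^r(2A\tau/\rho)^d$. Summing over the pairs yields
\[
\delta J\le J\,|Q|\,2^r(2A\tau/\rho)^d,
\]
which is the bound on the size. For a synchronous test, $\sigma$ equals the number of transitions made. Only pairs with $q\in Q^\sigma$ then need to be counted, and $|Q|$ can be replaced by the width.
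\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $K=K(x)$ have index $k$. By Corollary \ref{upper} and Proposition \ref{lower}, it is enough to find a synchronous $k$--test for $K$ and, in cases (a) and (b), a $(k+1)$--test.

\emph{A synchronous $k$--test.} For $k=0$ take the single pair $(0,0)$. For $k\ge1$ put $g(p)=h_K^-(p)+w_K(p)/k$. By (\ref{center2}) and the minimality of $k$, no point $c$ satisfies $p\cdot c\ge g(p)$ for all $p$. The inequalities in which $\pm p$ is a coordinate vector define a compact set. Hence finitely many of the inequalities are already inconsistent. By Farkas' lemma and the positive homogeneity of $g$, there are $p_1,\dots,p_r$ with
\[
\sum_ip_i=0,\qquad\sum_ig(p_i)>0.
\]
Put $b_i=g(p_i)-\frac1r\sum_jg(p_j)$. Then $\sum_ib_i=0$ and $b_i<g(p_i)$. For $1\le|I|\le k$, inequality (\ref{test}) holds with $t=1$ and $\alpha_i=1/|I|\ge1/k$.

\emph{Case (a).} There is $p_0$ with $p_0\cdot v=1$ for all $v\in K$. Take the test just constructed, and choose $\lambda>0$ with $h^-_K(p_i)+\lambda>0$ for all $i$. Consider the $r+1$ pairs
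\[
(p_i+\lambda p_0,\ b_i+\lambda)\quad(1\le i\le r),\qquad(-r\lambda p_0,\ -r\lambda),
\]
which sum to zero. For $i\le r$, condition (\ref{test}) reads
\[
h_K^-(p_i)+\lambda+\alpha_iw_K(p_i)>t(b_i+\lambda),
\]
and for the last pair it reads $t>1$. Let $1\le|I|\le k+1$. If $r+1\notin I$, any weights will do when $t$ is small. If $r+1\in I$, there are at most $k$ other indices in $I$. Their inequalities can be met with $t=1$, hence also with $t$ slightly larger than $1$. Here the last pair gets weight $0$, unless it is the only member of $I$. So we have a $(k+1)$--test.

\emph{Case (b).} Here $k=1$. By case (a) we may assume that $\aff K$ is a linear subspace. It has dimension at least $2$ and contains the center $c\ne0$ of $K$, and $w_K$ is a norm on it. Choose a nonzero $p\in\aff K$ orthogonal to $c$, and put
\[
p_1=c+\lambda p,\quad p_2=c-\lambda p,\quad p_3=-2c,\qquad b_i=p_i\cdot c,\qquad\pi_i=b_i/w_K(p_i).
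\]
The numbers $\pi_1,\pi_2$ are positive and tend to $0$ as $\lambda\to\infty$, while $\pi_3<0$ is fixed. For large $\lambda$ we thus have $\pi_i+\pi_j\ne0$ whenever $i\ne j$. By symmetry $h_K^-(p_i)=b_i-w_K(p_i)/2$, so (\ref{test}) becomes
\[
\alpha_i>\tfrac12+(t-1)\pi_i .
\]
For $|I|=1$ take $t=1$. For $I=\{i,j\}$ take $t$ close to $1$ with $(t-1)(\pi_i+\pi_j)<0$. The two right--hand sides are then positive and their sum is less than $1$, so suitable weights exist. This is a $2$--test.
\end{proof}

The only inputs of $T_\tau(\Sigma)$ chosen in these proofs are constant. Hence Theorems \ref{main} and \ref{optimal} remain true for the digital systems of \cite[Section 5]{PGT08}, whose inputs are constant on each sampling interval.

One might expect $N(\eps,\tau)=\Theta(\tau^{-\min\{k+1,n\}})$ without any condition such as (a) or (b). This is false.

\begin{example}\label{radial}
Let $\dot x=-ux$ with $U=[1,2]$, and let $X$ be the unit ball of $\R^n$, $n\ge2$. This system is $\delta$--GAS and $k=1$. Let $X'$ be the union of the segments joining $0$ to the points of a finite $\eps/2$--dense subset of $X$. The set $X'$ is compact and invariant, and it has $\eta$--dense subsets with at most a constant times $1+1/\eta$ points. Theorem \ref{main} with $M=1$ gives an $\eps/2$--model of the system on $X'$ with $O(\tau^{-1})$ states. Trajectories with the same input never move apart. So the systems on $X$ and $X'$ are $\eps/2$--bisimilar through the relation $\|x-x'\|\le\eps/2$. Composing the two relations, and using $N\ge W$, we obtain $N(\eps,\tau)=\Theta(\tau^{-1})$ for small $\eps$.
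\end{example}

\section{Control--affine systems}
In this section $f(x,u)=f_0(x)+G(x)u$ and $U$ is convex. The exponent can then be read from the input set. For underactuated systems, condition (a) follows from stability.

\begin{theorem}\label{affine}
Let $\Sigma$ be control--affine and $\delta$--GAS. Then $N(\eps,\tau)=O(\tau^{-k(U)-1})$ for every $\eps>0$. In particular $N(\eps,\tau)=O(\tau^{-2})$ if $U$ is centrally symmetric.

Suppose in addition that $X$ and $U$ have nonempty interiors and that $G(x)$ has rank $m$ for all $x\in X$. Then, for all small $\eps$, we have $W(\eps,\tau)=\Theta(\tau^{-k(U)})$. Moreover
\[
N(\eps,\tau)=\Theta\big(\tau^{-\min\{k(U)+1,\,n\}}\big)
\]
if $m<n$, or if $U$ is centrally symmetric, or if $k(U)=n$.
\end{theorem}

\begin{proof}
Affine maps preserve (\ref{center}). So $k(K(x))\le k(U)$, with equality if $G(x)$ has rank $m$. Corollary \ref{upper} and Theorem \ref{optimal} give the upper bounds, the statement on $W$, and the case $k(U)=n$.

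By (\ref{gas}), a constant input has at most one equilibrium. Let $m=n\ge2$, and let $U$ be symmetric about $u_0$. The center $f(x,u_0)$ of $K(x)$ vanishes for at most one $x$, so condition (b) holds somewhere in $X$. If $m=n=1$ then $k(U)=n$.

Finally let $m<n$, and suppose that (a) fails everywhere in $X$. Then $f(x,u)=G(x)(u-e(x))$ on $X$, where $e=-(G^{\top}G)^{-1}G^{\top}f_0$ is continuous. Let $\psi_t$ be the flow of a constant input $u_0$ in the interior of $U$. The compact sets $\psi_t(X)$ decrease with $t$, and their diameters tend to zero by (\ref{gas}). They shrink to a point $x^*$ fixed by the flow, so $e(x^*)=u_0$. Hence $e(\psi_t(X))\subseteq U$ for large $t$. Each $x\in\psi_t(X)$ is then the unique equilibrium of the input $e(x)$, so $e$ is injective on $\psi_t(X)$. The map $\psi_t$ is injective by uniqueness of solutions. Thus $e\circ\psi_t$ is a continuous injection of the interior of $X$ into $\R^m$. This contradicts Brouwer's invariance of domain, so (a) holds somewhere.
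\end{proof}

\begin{example}
Consider $m$ coupled oscillators
\[
\ddot\xi+\Gamma_1\dot\xi+\Gamma_0\xi=u,\qquad\xi\in\R^m,
\]
with $\Gamma_0,\Gamma_1$ symmetric and positive definite. This is an asymptotically stable linear system of dimension $n=2m$, hence it is $\delta$--GAS. Let $X$ be a large sublevel set of a quadratic Lyapunov function. Suppose that a common supply can drive $\nu$ of the actuators at full force, where $1\le\nu\le m$:
\[
U=\{u\in[0,1]^m:u_1+\dots+u_m\le\nu\}.
\]
We claim that $k(U)=\lceil m/\nu\rceil$. Condition (\ref{center}) at the $i$--th coordinate vector gives $(k+1)c_i\ge1$. At $v=0$ it gives $(k+1)\sum_ic_i\le k\nu$. So $m\le k\nu$ is necessary. Conversely, if $m\le k\nu$, then $(1,\dots,1)-v\in kU$ for all $v\in U$, and $c=(1,\dots,1)/(k+1)$ satisfies (\ref{center}). By Theorem \ref{affine}, for small $\eps$,
\[
N(\eps,\tau)=\Theta\big(\tau^{-\lceil m/\nu\rceil-1}\big).
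\]
The exponent is $2$ for independent actuators, $3$ when the supply suffices for half of them, and $m+1$ when it suffices for only one. A lattice of pitch $\tau$ has exponent $2m$ in all three cases.
\end{example}

\section{Discussion}\label{sec:disc}
We return to the four groups of results listed in the introduction.

\textbf{Lattice models:}
The closest results are \cite[Theorem 4.1]{PGT08} and \cite[Theorem 4.1]{GPT10}. The use of a Lyapunov function to reach arbitrary sampling times is due to \cite{GPT10}, which treats switched systems. What is new here is the size of the models, and its optimality. The relation in \cite{GPT10} requires matching transitions to have equal labels. Our models are built for the definition in \cite{PGT08}, and our upper bounds make no claim about that stricter requirement. A run of our model is reproduced by the control system through the state feedback in the proof of Theorem \ref{main}. Both replies in that proof are instances of the extremal shift rule of Krasovskii and Subbotin \cite{KS88}.

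\textbf{Other sets of states:}
The multirate models of \cite{SG18} group several control periods into one transition, and the multiscale models of \cite{CGG11} use transitions of several durations. Our frames resemble these long transitions. A bisimulation with $T_\tau(\Sigma)$, however, must let either system lead at every sampling instant, and this is what the tallies achieve. The input sequences that serve as states in \cite{LGG13} also avoid a lattice, but their number is exponential in $1/\tau$ when they span a fixed time.

\textbf{Weaker relations:}
The results of \cite{ZPMT12,CSG25} cover systems that are not $\delta$--GAS, by giving up one direction of the relation or the uniformity of the precision. They are complementary to ours. In particular, the proof of Proposition \ref{lower} applies conditions (ii) and (iii) of Definition \ref{bisim} to the same transition, so it does not restrict one--sided abstractions.

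\textbf{Lower bounds:}
Rate--distortion theory is used in \cite{DG25} to bound the average accuracy of abstractions with a given number of cells. Our argument is closer to the lower bound of Wang \cite{Wan24} for deterministic approximate counting, which shows that the Misra--Gries algorithm uses optimal space. We borrow the labelling of states by extreme compatible values from \cite{ABJ22,Wan24}, and the averaging over a family of targets is modelled on the potential function of \cite{Wan24}. In our setting the model does not read the input of the control system, and the threshold between two exponents has to be located exactly. The tests of Section \ref{sec:lower} serve this purpose.

Two questions remain. First, outside the cases listed in Theorem \ref{optimal}, the least size is only known to lie between constant multiples of $\tau^{-k}$ and $\tau^{-k-1}$, and Example \ref{radial} shows that the lower value can occur. Under the rank and interior assumptions of Theorem \ref{affine}, the only undecided case is $m=n$ with $2\le k(U)<n$. Second, our constants depend on the precision and, exponentially, on the dimensions. We have not determined the optimal joint dependence on $\eps$ and $\tau$.

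\begin{thebibliography}{ZPMT12}

\bibitem[ABJ+22]{ABJ22} M.~Ajtai, V.~Braverman, T.~S.~Jayram, S.~Silwal, A.~Sun, D.~P.~Woodruff and S.~Zhou. The white-box adversarial data stream model. In \emph{ACM Symposium on Principles of Database Systems}, 2022.

\bibitem[Ang02]{Ang02} D.~Angeli. A Lyapunov approach to incremental stability properties. \emph{IEEE Trans. Automat. Control}, 47(3), 2002.

\bibitem[BM91]{BM91} R.~S.~Boyer and J~S.~Moore. MJRTY: a fast majority vote algorithm. In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}. Kluwer, 1991.

\bibitem[CGG11]{CGG11} J.~C\'amara, A.~Girard and G.~G\"ossler. Synthesis of switching controllers using approximately bisimilar multiscale abstractions. In \emph{Hybrid Systems: Computation and Control}, 2011.

\bibitem[CSG+25]{CSG25} R.~Coppola, Y.~Schnitzer, M.~Giacobbe, A.~Abate and M.~Mazo Jr. Existence and synthesis of multi-resolution approximate bisimulations for continuous-state dynamical systems. arXiv:2509.17739, 2025.

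\bibitem[DG25]{DG25} G.~Delimpaltadakis and G.~Gleizer. An information theory of finite abstractions and their fundamental scalability limits. arXiv:2512.03977, 2025.

\bibitem[GP07]{GP07} A.~Girard and G.~J.~Pappas. Approximation metrics for discrete and continuous systems. \emph{IEEE Trans. Automat. Control}, 52(5), 2007.

\bibitem[GPT10]{GPT10} A.~Girard, G.~Pola and P.~Tabuada. Approximately bisimilar symbolic models for incrementally stable switched systems. \emph{IEEE Trans. Automat. Control}, 55(1), 2010. arXiv:0807.5022.

\bibitem[Gr\"u63]{Gru63} B.~Gr\"unbaum. Measures of symmetry for convex sets. In \emph{Convexity}, Proc. Sympos. Pure Math. VII. Amer. Math. Soc., 1963.

\bibitem[KS88]{KS88} N.~N.~Krasovskii and A.~I.~Subbotin. \emph{Game-Theoretical Control Problems}. Springer, 1988.

\bibitem[LGG13]{LGG13} E.~Le~Corronc, A.~Girard and G.~G\"ossler. Mode sequences as symbolic states in abstractions of incrementally stable switched systems. In \emph{IEEE Conference on Decision and Control}, 2013.

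\bibitem[LSW96]{LSW96} Y.~Lin, E.~D.~Sontag and Y.~Wang. A smooth converse Lyapunov theorem for robust stability. \emph{SIAM J. Control Optim.}, 34(1), 1996.

\bibitem[MG82]{MG82} J.~Misra and D.~Gries. Finding repeated elements. \emph{Sci. Comput. Programming}, 2(2), 1982.

\bibitem[PGT08]{PGT08} G.~Pola, A.~Girard and P.~Tabuada. Approximately bisimilar symbolic models for nonlinear control systems. \emph{Automatica}, 44(10), 2008. arXiv:0706.0246.

\bibitem[SG18]{SG18} A.~Saoud and A.~Girard. Optimal multirate sampling in symbolic models for incrementally stable switched systems. \emph{Automatica}, 98, 2018.

\bibitem[Wan24]{Wan24} Yichuan Wang. Tight streaming lower bounds for deterministic approximate counting. arXiv:2406.12149, 2024.

\bibitem[ZPMT12]{ZPMT12} M.~Zamani, G.~Pola, M.~Mazo Jr. and P.~Tabuada. Symbolic models for nonlinear control systems without stability assumptions. \emph{IEEE Trans. Automat. Control}, 57(7), 2012.

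\end{thebibliography}

\end{document}
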